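\documentclass[11pt,reqno]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[prop]{Definition}
\newtheorem{rmrk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\coend}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Hom}{Hom}
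\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title[Verlinde formulas in higher genus]{Non-semisimple Verlinde formulas in higher genus\\ and their failure on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
A modular tensor category $\cat$, semisimple or not, assigns the state space $\cat(X,\coend^{\otimes g})$ to a surface of genus $g$ with label $X$, where $\coend$ is Lyubashenko's coend. We study the dimension of this space as a function of $g$.

For projective $X$ the dimension is given by a Verlinde formula. In characteristic zero the sum runs over the simple projective objects and involves their modified dimensions, which for a quasi-Hopf algebra are values of a cointegral. For arbitrary $X$ the correction to this formula is computed in the stable category. In characteristic zero it is exponentially small compared to $\FP(\cat)^g$.

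For the small quantum group of $\mathfrak{sl}_2$ at an odd root of unity we evaluate the correction for all simple labels and all genera $g\ge2$. On a closed surface it is $3\cdot 2^{2g-3}$ times the semisimple $SO(3)$ Verlinde number.

Finally, we show that no Verlinde formula for closed surfaces can hold in general. For a modular category of dimension $2^{10}$ in characteristic two, the dimensions of the state spaces satisfy no linear recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Verlinde formula in higher genus}

Let $\cat$ be a modular tensor category over an algebraically closed field $k$, and let $\coend=\int^{X\in\cat}X^\vee\otimes X$. Lyubashenko's projective representations of mapping class groups \cite{Ly} act on the spaces $\cat(X,\coend^{\otimes g})$. Here $g$ is the genus and $X$ is the tensor product of the labels at the marked points. We write
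\[
 N_g(X)=\dim_k\cat(X,\coend^{\otimes g})\ ,
\]
so that closed surfaces correspond to $X=\one$. If $\cat$ is semisimple and $k=\CC$, these numbers are given by the Verlinde formula \cite{Ve},
\begin{equation}\label{eq:classical}
 N_g(X)=\sum_{U\in\Irr(\cat)}\Big(\frac{\dim\cat}{(\dim U)^2}\Big)^{g-1}\,\frac{S_{X,U}}{S_{\one,U}}\ .
\end{equation}
In particular, the dependence on the genus is through a finite sum of exponentials.

Without semisimplicity the same spaces enter the topological field theories of \cite{DGGPR}. For quasi-Hopf algebras, Berger, Gainutdinov and Runkel \cite{BGR2} showed that monadic cointegrals supply both ingredients of these theories, the integral of $\coend$ and the modified trace, and they made the genus one representation explicit. It is natural to ask what becomes of \eqref{eq:classical} in this setting.

The right hand side has an evident substitute. For a character $\chi$ of the complexified Grothendieck ring put $f_\chi=\chi([\coend])$, and set
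\begin{equation}\label{eq:defVer}
 \Ver_g(X)=\sum_{\chi\,:\,f_\chi\neq0}f_\chi^{\,g-1}\,\chi([X])\ ,\qquad
 \delta_g(X)=N_g(X)-\Ver_g(X)\ .
\end{equation}
We call $\delta_g(X)$ the \emph{defect}. Let $\core(Y)$ denote what is left of an object $Y$ after removing its projective direct summands. Put $g_0=1$ if $k$ has characteristic zero, and $g_0=2$ otherwise.

\begin{thm}\label{intro:main}
Let $\cat$ be a modular tensor category and $g\ge g_0$.
\begin{enumerate}
\item An object $X$ is projective if and only if $\delta_g(X\otimes Y)=0$ for all $Y\in\cat$.
\item For every $X$ one has $\delta_g(X)=\delta_{g_0}\big(\core(X\otimes\coend^{\otimes(g-g_0)})\big)$.
\item In characteristic zero,
\[
 \Ver_g(X)=\FP(\cat)^{g-1}\sum_{Q}\mathsf d(Q)^{2-2g}\,\omega_Q(X)\ .
\]
The sum is over the simple projective objects $Q$, the number $\mathsf d(Q)$ is the normalised modified dimension, and $\omega_Q(X)$ is the open Hopf link. Moreover, for some $\gamma<\FP(\cat)$,
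\[
 N_g(\one)=|\Inv(\cat)|\,\FP(\cat)^{g-1}+O(\gamma^g)\ ,
\]
where $\Inv(\cat)$ is the group of invertible objects.
\end{enumerate}
\end{thm}

This is proved in Theorems~\ref{thm:proj}, \ref{thm:defect} and \ref{thm:charzero}. For a quasi-Hopf algebra the numbers $\mathsf d(Q)$ can be read off from a cointegral (Corollary~\ref{cor:qHopf}).

\subsection{Application to small quantum groups}

Part (2) reduces the case of closed surfaces to a computation in the stable category. For the small quantum group $u_q(\mathfrak{sl}_2)$ this computation can be carried out. Let $V_s$ be the simple module of dimension $s$.

\begin{thm}\label{intro:sl2}
Let $q\in\CC$ be a root of unity of odd order $\ell\ge3$, and put $\theta_j=\pi j/\ell$. For $g\ge2$, $n\geq 0$ and $1\le s_i\le\ell$,
\[
 N_g(V_{s_1}\otimes\dots\otimes V_{s_n})
 =\ell^{3g-3}\prod_{i=1}^n s_i
 +\frac32\sum_{\substack{0<j<\ell\\ j\ \mathrm{odd}}}
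 \Big(\frac{\ell}{\sin^2\theta_j}\Big)^{g-1}\prod_{i=1}^n\frac{\sin s_i\theta_j}{\sin\theta_j}\ .
\]
\end{thm}

For $n=0$ this reads
\begin{equation}\label{eq:closedsl2}
 N_g(\one)=\ell^{3g-3}+3\cdot2^{2g-3}\,D_g\ ,\qquad
 D_g=\sum_{\substack{0<j<\ell\\ j\ \mathrm{odd}}}\Big(\frac{\ell}{4\sin^2\theta_j}\Big)^{g-1}\ ,
\end{equation}
and $D_g$ is the dimension of the state space of the semisimple $SO(3)$ theory \cite{BHMV}. The proof is in Section~\ref{sec:sl2}.

\subsection{Application to Drinfeld doubles}

In view of \eqref{eq:closedsl2} one might hope that $N_g(\one)$ is always a finite sum of exponentials in $g$, possibly with polynomial coefficients. This is false.

\begin{thm}\label{intro:counter}
In characteristic two there is a modular tensor category $\cat$ with $\FP(\cat)=2^{10}$, and there are constants $c_1,c_2>0$, such that for all large $g$
\[
 c_1\sqrt g\;2^{8g}\ \le\ N_g(\one)-2^{10g-5}\ \le\ c_2\sqrt g\;2^{8g}\ .
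\]
In particular, $\sum_g N_g(\one)\,t^g$ is not a rational function.
\end{thm}

The category is the Drinfeld centre of the representation category of a group scheme of order $32$, see Section~\ref{sec:doubles}.

We should say plainly what is not achieved. Our results concern the dimensions of the state spaces and give no new information on the mapping class group actions. The example in Theorem~\ref{intro:counter} needs characteristic two. We do not know whether $\sum_gN_g(\one)t^g$ is rational for every modular tensor category in characteristic zero. Corollary~\ref{cor:rational} gives only a sufficient condition.

\subsection{Comparison to earlier approaches}

Verlinde-type formulas for tensor products of projective objects, that is, in genus zero, are due to Cohen and Westreich \cite{CW} and to Gainutdinov and Runkel \cite{GR}. The numbers $f_\chi$ are the codegrees of Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2}. Their description of the codegrees, which builds on \cite{GR}, is what turns the elementary trace formula \eqref{eq:trace} below into Theorem~\ref{intro:main}\,(3).

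In higher genus, a Verlinde formula for the theories attached to unrolled quantum $\mathfrak{sl}_2$ was proved in \cite{BCGP}. It applies to admissible surfaces, which carry a projective label or a generic cohomology class. Euler characteristics of derived state spaces for $u_q(\mathfrak{sl}_2)$ are studied in \cite{CDGG}. Theorem~\ref{intro:sl2} concerns the underived spaces and needs no admissibility. It rests on Ostrik's decomposition of the adjoint representation \cite{Os}.

Cores of tensor powers were introduced for finite groups by Benson and Symonds \cite{BS}. It is known that sums of Heller shifts lead to algebraic, rather than rational, generating functions, see \cite{BS,CHU}. The point of Theorem~\ref{intro:counter} is to make this happen for the coend of a modular category.

\subsection*{Outline of the paper}

In Section~\ref{sec:coend} we compute the class of $\coend$ in the Grothendieck ring and recall codegrees. Theorem~\ref{intro:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:sl2} treats the small quantum group. In Section~\ref{sec:doubles} we describe the state spaces of doubles of finite group schemes and prove Theorem~\ref{intro:counter}. An estimate for the Klein four-group is deferred to Appendix~\ref{app}.

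\subsection{Conventions}

For finite tensor categories we follow \cite{EGNO1}. A \emph{modular tensor category} is a factorisable ribbon finite tensor category, and $\cat$ always denotes one. We write $\Irr(\cat)$ for a set of representatives of the simple objects, $P_U$ for the projective cover of $U$, and $[X:U]$ for composition multiplicities. We abbreviate $\chi([X])$ to $\chi(X)$.

The following facts from \cite{EGNO1,KL} are used throughout.
\begin{itemize}
\item Projective objects are injective and form a tensor ideal.
\item The category $\cat$ is unimodular. Hence $P_U$ is also the injective hull of $U$, and $P_U^\vee\cong P_{U^\vee}$.
\item The coend $\coend$ is a Hopf algebra in $\cat$ with a non-degenerate Hopf pairing. Hence $\coend^\vee\cong\coend$, and the unit and counit make $\one$ a direct summand of $\coend$.
\end{itemize}

\section{The coend and the Grothendieck ring}\label{sec:coend}

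\subsection{The class of the coend}

Let $R=\Gr(\cat)\otimes_\ZZ\CC$. This is a finite-dimensional commutative $\CC$-algebra, whatever the characteristic of $k$. The next lemma is known (cf.\ \cite{FSS}), and we include the short proof.

\begin{lemma}\label{lem:class}
In $R$ one has $[\coend]=\sum_{U\in\Irr(\cat)}[U^\vee][P_U]$. In particular, $\FP(\coend)=\FP(\cat)$.
\end{lemma}

\begin{proof}
The exact functor $\otimes\colon\cat\boxtimes\cat\to\cat$ sends the coend $\Delta=\int^XX^\vee\boxtimes X$ to $\coend$, see \cite[Sec.~3]{Sh}. The functor $\Hom(P_{U^\vee}\boxtimes P_W,-)$ is exact and so preserves this coend. By the Yoneda lemma,
\[
 \Hom(P_{U^\vee}\boxtimes P_W,\Delta)\cong\int^X\cat(X,P_U)\otimes_k\cat(P_W,X)\cong\cat(P_W,P_U)\ .
\]
Thus $U^\vee\boxtimes W$ occurs in $\Delta$ with multiplicity $[P_U:W]$.
\end{proof}

\subsection{Codegrees}

The algebra $R$ is a product of local algebras, one for each character $\chi\colon R\to\CC$. Let $n_\chi$ be the dimension of the factor belonging to $\chi$.

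\begin{mydef}[{\cite{EGNO2}}]
The \emph{codegree} of $\chi$ is $f_\chi=\sum_U\chi(U^\vee)\chi(P_U)$.
\end{mydef}

By Lemma~\ref{lem:class}, $f_\chi=\chi(\coend)$, in agreement with the introduction.

\begin{lemma}\label{lem:simple}
If $f_\chi\neq0$ then $n_\chi=1$.
\end{lemma}

\begin{proof}
We argue as in \cite[Lem.~3.1]{EGNO2}. Put $E_\chi=\sum_U\chi(U^\vee)[P_U]\in R$. By adjunction, $P_W$ occurs as a direct summand of $X\otimes P_U$ with multiplicity $[X^\vee\otimes W:U]$. Hence
\[
 [X]\,E_\chi=\sum_W\chi\big((X^\vee\otimes W)^\vee\big)[P_W]=\chi(X)\,E_\chi\ .
\]
Since $\chi(E_\chi)=f_\chi$, the element $E_\chi/f_\chi$ is an idempotent on which $\chi$ does not vanish. It spans a one-dimensional ideal, which is therefore the local factor at $\chi$.
\end{proof}

\subsection{Characteristic zero}

Suppose that $k$ has characteristic zero. The values of the characters on objects are algebraic integers, and we fix an embedding $\overline{\mathbb Q}\subset k$.

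Let $\Pi\subset\Irr(\cat)$ be the set of simple projective objects. For $Q\in\Pi$ let $\omega_Q(X)\id_Q$ be the partial trace over $X$ of the double braiding of $X$ and $Q$. Let $\mathsf t$ be a non-zero modified trace on the projective objects. It exists and is unique up to a scalar \cite{GR}. We need the following results.

\begin{prop}[{\cite[Prop.~3.2, Sec.~4, Lem.~5.1]{EGNO2}}]\label{prop:EGNO}
Let $k$ have characteristic zero.
\begin{enumerate}
\item The $\omega_Q$, $Q\in\Pi$, are pairwise distinct characters of $R$. A character $\chi$ is one of them if and only if $f_\chi\neq0$, and also if and only if $\chi(P)\neq0$ for some projective object $P$. In particular, $\FP=\omega_{Q_0}$ for a unique $Q_0\in\Pi$.
\item Put $\mathsf d(Q)=\mathsf t_Q(\id_Q)/\mathsf t_{Q_0}(\id_{Q_0})$. Then $f_{\omega_Q}=\FP(\cat)/\mathsf d(Q)^2$.
\item Every character satisfies $|f_\chi|\le\FP(\cat)$. Equality holds for exactly $|\Inv(\cat)|$ characters, and for these $f_\chi=\FP(\cat)$.
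\end{enumerate}
\end{prop}

\section{Main Theorem}\label{sec:main}

We keep the notation \eqref{eq:defVer} and the number $g_0$ from the introduction. Note that $N_g$ and $\delta_g$ are additive on direct sums, while $\Ver_g$ is even additive on short exact sequences.

\subsection{Projective labels}

\begin{thm}\label{thm:proj}
Let $g\ge g_0$. If $P$ is projective, then $N_g(P)=\Ver_g(P)$. Conversely, if $\delta_g(X\otimes Y)=0$ for all $Y$, then $X$ is projective.
\end{thm}

\begin{proof}
Put $M=\coend^{\otimes(g-1)}$, which is self-dual. The functor $\cat(P,-)$ is exact, so Lemma~\ref{lem:class} gives
\[
 N_g(P)=\sum_U\dim\cat(P,U^\vee\otimes P_U\otimes M)=\sum_U\dim\cat(U\otimes P\otimes M,P_U)\ .
\]
As $P_U$ is the injective hull of $U$, the summand on the right is $[U\otimes P\otimes M:U]$. Thus $N_g(P)$ is the trace of multiplication by $[P][\coend]^{g-1}$ on $R$, that is,
\begin{equation}\label{eq:trace}
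 N_g(P)=\sum_\chi n_\chi\,\chi(P)\,f_\chi^{\,g-1}\qquad(g\ge1)\ ,
\end{equation}
with $0^0=1$. The characters with $f_\chi=0$ do not contribute. For $g\ge2$ this is clear, and for $g=1$ in characteristic zero it follows from Proposition~\ref{prop:EGNO}\,(1). For the other characters $n_\chi=1$ by Lemma~\ref{lem:simple}. This proves the first claim.

Under the hypothesis of the converse, the function
\[
 Y\mapsto N_g(X\otimes Y)=\dim\cat(Y,X^\vee\otimes\coend^{\otimes g})
\]
is additive on short exact sequences. So the left exact functor $\cat(-,X^\vee\otimes\coend^{\otimes g})$ is exact, and $X^\vee\otimes\coend^{\otimes g}$ is injective. It contains $X^\vee$ as a direct summand. Hence $X$ is projective.
\end{proof}

Taking $X=\one$, we see that $N_g=\Ver_g$ holds for all labels if and only if $\cat$ is semisimple.

\subsection{Arbitrary labels}

By the Krull--Schmidt theorem, every object $Y$ is the direct sum of a projective object and an object $\core(Y)$ without non-zero projective summands. The latter is unique up to isomorphism.

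\begin{thm}\label{thm:defect}
There is a constant $c$, depending only on $\cat$, such that for all $X$ and all $g\ge g_0$, with $Y=\core(X\otimes\coend^{\otimes(g-g_0)})$,
\[
 \delta_g(X)=\delta_{g_0}(Y)\qquad\text{and}\qquad|\delta_g(X)|\le c\,\FP(Y)\ .
\]
\end{thm}

\begin{proof}
Put $X'=X\otimes\coend^{\otimes(g-g_0)}$. Self-duality of $\coend$ gives $N_g(X)=N_{g_0}(X')$, and $\chi(\coend)=f_\chi$ gives $\Ver_g(X)=\Ver_{g_0}(X')$. Thus $\delta_g(X)=\delta_{g_0}(X')$. This equals $\delta_{g_0}(Y)$ by Theorem~\ref{thm:proj}.

The dimension of a Hom-space is at most the product of the lengths of the two objects, and the length of an object is at most its Frobenius--Perron dimension. Hence $N_{g_0}(Y)\le\FP(Y)\FP(\cat)^{g_0}$. Also $|\chi(Y)|\le\FP(Y)$ for every $\chi$, since $\chi(Y)$ is an eigenvalue of multiplication by $[Y]$. The estimate follows.
\end{proof}

The \emph{stable Green ring} of $\cat$ is its split Grothendieck ring modulo the ideal spanned by the projective objects. By Theorem~\ref{thm:proj}, $\delta_{g_0}$ is a linear form on this ring. Theorem~\ref{thm:defect} says that $\delta_g(X)$ is its value on $X\cdot\coend^{\,g-g_0}$.

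\begin{cor}\label{cor:rational}
Suppose that, up to isomorphism, only finitely many indecomposable objects occur as direct summands of the tensor powers of $\coend$. Then $\sum_gN_g(X)t^g$ is a rational function for every $X$.
\end{cor}

\begin{proof}
The class of $\coend$ in the stable Green ring satisfies a non-zero polynomial equation. So $\delta_g(X)$ satisfies a linear recurrence for $g\ge g_0$, and the same is true of $\Ver_g(X)$.
\end{proof}

\subsection{Modified dimensions and asymptotics}

\begin{thm}\label{thm:charzero}
Let $k$ have characteristic zero. For all $X$ and all $g\ge1$,
\[
 N_g(X)=\FP(\cat)^{g-1}\sum_{Q\in\Pi}\mathsf d(Q)^{2-2g}\,\omega_Q(X)+\delta_g(X)\ ,
\]
and
\[
 |\delta_g(X)|\le c\,\FP(X)\Big(\FP(\cat)-\sum_{Q\in\Pi}\FP(Q)^2\Big)^{g-1}\ .
\]
Consequently $N_g(\one)=|\Inv(\cat)|\,\FP(\cat)^{g-1}+O(\gamma^g)$ for some $\gamma<\FP(\cat)$.
\end{thm}

\begin{proof}
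The first formula follows from \eqref{eq:defVer} and Proposition~\ref{prop:EGNO}\,(1),\,(2).

Each $Q\in\Pi$ is projective and injective, so it forms a block by itself. The coend is the direct sum of the coends over the blocks. Therefore $\bigoplus_{Q\in\Pi}Q^\vee\otimes Q$ is a projective direct summand of $\coend$, and
\[
 \FP(\core\coend)\le\FP(\cat)-\sum_{Q\in\Pi}\FP(Q)^2\ .
\]
The object $\core(X\otimes\coend^{\otimes(g-1)})$ is a direct summand of $X\otimes(\core\coend)^{\otimes(g-1)}$, so the estimate follows from Theorem~\ref{thm:defect}.

The last claim follows because $\Pi$ is non-empty, together with Proposition~\ref{prop:EGNO}\,(3).
\end{proof}

\subsection{Quasi-Hopf algebras}

Let $H$ be a finite-dimensional factorisable ribbon quasi-Hopf algebra in characteristic zero, and let $\cat$ be its category of finite-dimensional modules. Let $\widehat\lambda\in H^*$ be a non-zero right symmetrised cointegral. By \cite[Thm.~1.2]{BGR2} it corresponds, through an explicit formula, to a monadic cointegral for the central monad $A_1$. For $Q\in\Pi$ let $e_Q\in H$ be the central idempotent of the block of $Q$.

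\begin{cor}\label{cor:qHopf}
Normalise $\widehat\lambda$ by $\widehat\lambda(e_{Q_0})=\dim Q_0$. For every projective $H$-module $P$ and every $g\ge1$,
\[
 N_g(P)=\sum_{Q\in\Pi}\bigg(\frac{\dim H\cdot(\dim Q)^2}{\widehat\lambda(e_Q)^2}\bigg)^{g-1}\omega_Q(P)\ .
\]
\end{cor}

\begin{proof}
By \cite{BGR1} there is a modified trace with $\mathsf t_H(\varphi)=\widehat\lambda(\varphi(1))$ for all endomorphisms $\varphi$ of the regular module. Since $He_Q\cong Q^{\oplus\dim Q}$, we get $\widehat\lambda(e_Q)=\dim Q\cdot\mathsf t_Q(\id_Q)$. In particular the normalisation is possible, and $\mathsf d(Q)=\widehat\lambda(e_Q)/\dim Q$. Now use $\FP(\cat)=\dim H$ and Theorems~\ref{thm:proj} and~\ref{thm:charzero}.
\end{proof}

\section{Example: the small quantum group}\label{sec:sl2}

Let $k=\CC$ and let $q$ be a root of unity of odd order $\ell\ge3$. The Hopf algebra $u_q(\mathfrak{sl}_2)$, with $K^\ell=1$, has dimension $\ell^3$ and is factorisable and ribbon \cite{Ly}. Let $\cat$ be its category of finite-dimensional modules.

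\subsection{Modules}

The simple modules are $V_1=\one,V_2,\dots,V_\ell$, with $\dim V_s=s$. Only $V_\ell$ is projective. Hence $Q_0=V_\ell$, and
\begin{equation}\label{eq:Versl2}
 \Ver_g(X)=\ell^{3g-3}\dim X\ .
\end{equation}
Write $P_s$ for the projective cover of $V_s$.

The coend is the coadjoint representation, and the Drinfeld map identifies it with the adjoint representation. The Main Theorem of \cite{Os}, with the grading forgotten, gives
\begin{equation}\label{eq:Ostrik}
 \coend\cong V_\ell^{\oplus\ell}\oplus\bigoplus_{\substack{0<s<\ell\\ s\ \mathrm{odd}}}
 \Big(P_s^{\oplus(\ell+s)/2}\oplus V_s^{\oplus(\ell-s)}\oplus V_{\ell-s}^{\oplus(\ell-s)}\Big)\ .
\end{equation}

For $0<s<\ell$ one has $V_2\otimes V_s\cong V_{s-1}\oplus V_{s+1}$, where $V_0=0$. Therefore the classes $v_1,\dots,v_{\ell-1}$ of $V_1,\dots,V_{\ell-1}$ in the stable Green ring are a basis of a subring $\mathcal F$, and $\mathcal F$ is the $SU(2)$ fusion ring at level $\ell-2$. It has the $\ell-1$ distinct characters $y\mapsto y(j)$ given by
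\[
 v_s(j)=\frac{\sin s\theta_j}{\sin\theta_j}\ ,\qquad\theta_j=\frac{\pi j}{\ell}\ ,\quad0<j<\ell\ .
\]
The fusion rules include $v_{\ell-1}v_s=v_{\ell-s}$ and $v_t^2=v_1+v_3+\dots+v_{2\min(t,\ell-t)-1}$. The second of these gives
\begin{equation}\label{eq:handle}
 w:=\sum_{t=1}^{\ell-1}v_t^2=\sum_{\substack{0<s<\ell\\ s\ \mathrm{odd}}}(\ell-s)\,v_s\ ,\qquad\text{and we have}\quad w(j)=\frac{\ell}{2\sin^2\theta_j}\ .
\end{equation}

\subsection{The defect}

\begin{lemma}\label{lem:delta1}
For $y\in\mathcal F$ one has $\delta_1(y)=\frac32\sum_{j=1}^{\ell-1}y(j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Versl2}, $\delta_1(V_s)=\dim\cat(V_s,\coend)-s$. The socle of $P_t$ is $V_t$, so we can read off this number from \eqref{eq:Ostrik}. For $0<s<\ell$ we find
\[
 \delta_1(V_s)=\begin{cases}\frac{\ell+s}2+(\ell-s)-s=\frac32(\ell-s)&\text{for $s$ odd,}\\ s-s=0&\text{for $s$ even.}\end{cases}
\]
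This is $\frac32$ times the coefficient of $v_s$ in $w$. All $v_t$ are self-dual, so the coefficient of $v_s$ in $v_t^2$ equals the coefficient of $v_t$ in $v_sv_t$. Hence the coefficient of $v_s$ in $w$ is the trace of multiplication by $v_s$ on $\mathcal F$, which is $\sum_jv_s(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:sl2}]
By \eqref{eq:Ostrik} and \eqref{eq:handle}, the class of $\coend$ in the stable Green ring is $(1+v_{\ell-1})w\in\mathcal F$. Since $v_{\ell-1}(j)=(-1)^{j+1}$, its value at $j$ is $\ell/\sin^2\theta_j$ for odd $j$, and zero for even $j$.

The class of $X=V_{s_1}\otimes\dots\otimes V_{s_n}$ also lies in $\mathcal F$, and its value at $j$ is $\prod_i(\sin s_i\theta_j/\sin\theta_j)$. This remains true if some $s_i=\ell$, when both are zero. For $g\ge2$, Theorem~\ref{thm:defect} and Lemma~\ref{lem:delta1} now give
\[
 \delta_g(X)=\frac32\sum_{j\ \mathrm{odd}}\Big(\frac{\ell}{\sin^2\theta_j}\Big)^{g-1}\prod_{i=1}^n\frac{\sin s_i\theta_j}{\sin\theta_j}\ .
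\]
It remains to add \eqref{eq:Versl2}.
\end{proof}

\begin{example}
In genus one, Lemma~\ref{lem:delta1} gives $N_1(\one)=(3\ell-1)/2$, the dimension of the centre found by Kerler \cite{Ke}. In genus two, $D_2=(\ell^3-\ell)/24$, so \eqref{eq:closedsl2} gives $N_2(\one)=(5\ell^3-\ell)/4$. One obtains the same number by computing $\dim\cat(\coend,\coend)$ directly from \eqref{eq:Ostrik}. For $\ell=3$ one has $D_g=1$, and the dimensions in genus $2,3,4$ are $33$, $753$, $19779$.
\end{example}

\section{Application: Drinfeld doubles of finite group schemes}\label{sec:doubles}

\subsection{State spaces and representation schemes}

Let $G$ be a finite group scheme over $k$ whose group algebra $H=\OO(G)^*$ is unimodular. Its Drinfeld double is the smash product $D=\OO(G)\rtimes H$ for the conjugation action, with the tensor product coalgebra structure. It is factorisable. It is ribbon by \cite{KR}, since $H$ and $H^*$ are unimodular and $S^2=\id$. So the category $\cat$ of finite-dimensional $D$-modules is modular.

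Let $\pi_g$ be the fundamental group of the closed surface of genus $g$. The scheme $\Hom(\pi_g,G)$ is the fibre over the identity of the morphism
\[
 \mu\colon G^{2g}\to G\ ,\qquad(a_i,b_i)_i\mapsto\prod_ia_ib_ia_i^{-1}b_i^{-1}\ ,
\]
and $G$ acts on it by conjugation. For constant groups the following is well known, see e.g.\ \cite{FF}.

\begin{prop}\label{prop:repscheme}
We have $N_g(\one)=\dim\Hom_G\big(\OO(\Hom(\pi_g,G)),k\big)$.
\end{prop}

\begin{proof}
By factorisability, $\coend$ is isomorphic to the adjoint representation of $D$ on $\OO(G)\otimes H$. The subalgebra $H$ acts by conjugation on both factors. For $f,\varphi\in\OO(G)$ and $x\in H$, the adjoint action of $f$ is
\[
 f\cdot(\varphi\,x)=f_{(1)}\,\varphi\,x\,S(f_{(2)})=\varphi\,f_{(1)}\,\big(x_{(1)}\triangleright Sf_{(2)}\big)\,x_{(2)}\ ,
\]
where $(b\triangleright f)(a)=f(b^{-1}ab)$ on points of $G$. This is multiplication by the function $(a,b)\mapsto f(ab^{-1}a^{-1}b)$, for the natural $\OO(G\times G)$-module structure on $\OO(G)\otimes\OO(G)^*$.

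A non-zero integral of $H$ freely generates $H$ as an $\OO(G)$-module. It is invariant under conjugation, because $H$ is unimodular. After substituting $b^{-1}$ for $b$, we obtain $\coend\cong\OO(G\times G)$, where $G$ acts by conjugation and $\OO(G)$ acts through the commutator map.

It follows that $\coend^{\otimes g}\cong\OO(G^{2g})$, with $\OO(G)$ acting through $\mu$. On the tensor unit, $\OO(G)$ acts by evaluation at the identity. So $\cat(\coend^{\otimes g},\one)$ is the space of $G$-invariant linear forms on $\OO(\mu^{-1}(1))$. Its dimension is $N_g(\one)$, as $\coend$ is self-dual.
\end{proof}

\subsection{A group scheme of order 32}

From now on $k$ has characteristic two. For a finite-dimensional vector space $Z$, let $Z_{(1)}$ be the Frobenius kernel of the additive group of $Z$. Its algebra of functions is the symmetric algebra of $Z^*$ modulo squares of linear forms, which is the exterior algebra $\Lambda(Z^*)$. For a commutative $k$-algebra $T$ one has
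\begin{equation}\label{eq:points}
 Z_{(1)}(T)=Z\otimes_k\{t\in T\mid t^2=0\}\ .
\end{equation}
In particular, $Z\mapsto Z_{(1)}(T)$ is an exact functor.

Let $E=\ZZ/2\times\ZZ/2$ and let $V\subset kE$ be the augmentation ideal, of dimension three. Put
\[
 G=V_{(1)}\rtimes E\ .
\]
This group scheme has order $32$. Its group algebra is local, hence unimodular. We let $\cat$ be the modular category attached to $G$ above, so that $\FP(\cat)=2^{10}$.

For a homomorphism $\rho\colon\pi_g\to E$, let $V_\rho$ be $V$ regarded as a $\pi_g$-module. Since $E$ is abelian, it acts on
\[
 \mathsf H_\rho=H^1(\pi_g,V_\rho)
\]
through its action on the coefficients.

\begin{prop}\label{prop:sumrho}
We have $N_g(\one)=\sum_{\rho\colon\pi_g\to E}\dim\Lambda(\mathsf H_\rho^*)^E$.
\end{prop}

\begin{proof}
The scheme $\Hom(\pi_g,G)$ is a disjoint union indexed by the homomorphisms $\rho$. Lifts of $\rho$ to $G$ are $1$-cocycles with values in $V_{(1)}$. By \eqref{eq:points}, the component of $\rho$ is therefore $Z_{(1)}$, where $Z=Z^1(\pi_g,V_\rho)$. Conjugation preserves this component. The group $E$ acts on it linearly, and $V_{(1)}$ acts by translations through the surjection from $V$ onto the space $B\subset Z$ of coboundaries.

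The coefficient of the top exterior power is a Frobenius form on $\OO(Z_{(1)})=\Lambda(Z^*)$. It is invariant under translations. It is also invariant under $E$, which has no non-trivial characters over $k$. So $\OO(Z_{(1)})$ is a self-dual $G$-module, and in Proposition~\ref{prop:repscheme} we may count invariant functions instead of invariant linear forms.

Since $Z_{(1)}\cong B_{(1)}\times(Z/B)_{(1)}$, the functions invariant under $V_{(1)}$ form the algebra $\OO((Z/B)_{(1)})=\Lambda(\mathsf H_\rho^*)$. It remains to take $E$-invariants.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $g\ge2$ and $\rho\colon\pi_g\to E$.
\begin{enumerate}
\item We have $\dim\mathsf H_\rho\le6g$, and $\dim\mathsf H_\rho=6g-3$ if $\rho$ is surjective.
\item There is an $E$-module $M$ of dimension at most $2^{12}$, containing the trivial module as a direct summand, such that $\Lambda(\mathsf H_\rho^*)\cong M\otimes\Lambda(V^*)^{\otimes(2g-4)}$.
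\end{enumerate}
\end{lemma}

\begin{proof}
A cocycle is determined by its values on the $2g$ generators, which gives the bound in (1). If $\rho$ is surjective, then $H^0(\pi_g,V_\rho)=V^E$ has dimension one. By Poincar\'e duality, $H^2(\pi_g,V_\rho)$ is the space of coinvariants of $V$, of dimension two. The Euler characteristic is $3(2-2g)$, so $\dim\mathsf H_\rho=6g-3$.

For (2), regard $\rho$ as a pair of vectors in the symplectic space $H^1(\pi_g,\mathbb F_2)$. Any two vectors lie in a symplectic subspace of dimension four. The group $Sp(2g,\mathbb F_2)$ is transitive on such subspaces, and all its elements are induced by automorphisms of $\pi_g$. We may therefore assume that $\rho(a_i)=\rho(b_i)=1$ for the standard generators with $i>2$.

Then the surface relation does not constrain the values of a cocycle on these generators, and all coboundaries vanish on them. So there is an isomorphism of $E$-modules
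\[
 \mathsf H_\rho\cong\mathsf H_{\rho'}\oplus V^{\oplus(2g-4)}\ ,
\]
where $\rho'\colon\pi_2\to E$ is given by the first two handles. Take $M=\Lambda(\mathsf H_{\rho'}^*)$. Its part of degree zero is a trivial summand.
\end{proof}

\subsection{Failure of the Verlinde formula}

For a finite-dimensional $E$-module $Y$ put
\[
 e(Y)=\dim Y^E-\tfrac14\dim Y\ .
\]
We need the following estimate, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:klein}
Let $M$ be a finite-dimensional $E$-module which has the trivial module as a direct summand. For all $n\ge1$,
\[
 \frac n4\binom{2n}n\ \le\ e\big(M\otimes\Lambda(V^*)^{\otimes n}\big)\ \le\ \dim M\cdot\bigg(2n\binom{2n}n+4^n\bigg)\ .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{intro:counter}]
By Proposition~\ref{prop:sumrho},
\[
 N_g(\one)=\frac14\sum_\rho2^{\dim\mathsf H_\rho}+\sum_\rho e\big(\Lambda(\mathsf H_\rho^*)\big)\ .
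\]
There are $2^{4g}$ homomorphisms $\rho$, and fewer than $3\cdot2^{2g}$ of them fail to be surjective. By Lemma~\ref{lem:stab}\,(1), the first term is $2^{10g-5}+O(2^{8g})$.

To the second term we apply Lemmas~\ref{lem:stab}\,(2) and~\ref{lem:klein} with $n=2g-4$. Since $\binom{2n}n\sim4^n/\sqrt{\pi n}$, each of the $2^{4g}$ summands lies between two positive multiples of $\sqrt g\,2^{4g}$ when $g\ge3$. The constants depend neither on $g$ nor on $\rho$. This proves the two inequalities for large $g$.

Suppose that $\sum_gN_g(\one)t^g$ were rational. Then for large $g$ the non-zero sequence $r_g=N_g(\one)-2^{10g-5}$ would be a finite sum of terms $p(g)z^g$, with polynomials $p$ and distinct non-zero complex numbers $z$. Let $\gamma$ be the largest modulus of such a $z$, and let $m$ be the largest degree of $p$ among the terms with $|z|=\gamma$. Then $r_g/(g^m\gamma^g)$ differs by $o(1)$ from a non-trivial linear combination of powers of distinct complex numbers of modulus one. Such a combination is bounded and has positive mean square. Hence
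\[
 0<\limsup_{g\to\infty}\frac{|r_g|}{g^m\gamma^g}<\infty\ .
\]
The two inequalities force $\gamma=2^8$ and $m=\frac12$. This is impossible, as $m$ is an integer.
\end{proof}

\begin{rmrk}
By Theorem~\ref{thm:proj}, the dimensions $N_g(P)$ for this same category are finite sums of exponentials for $g\geq 2$ as soon as the label $P$ is projective. By Corollary~\ref{cor:rational}, infinitely many indecomposable objects occur in the tensor powers of its coend. For $u_q(\mathfrak{sl}_2)$, in contrast, \eqref{eq:Ostrik} shows that only simple and projective modules occur.
\end{rmrk}

\appendix

\section{Proof of Lemma~\ref{lem:klein}}\label{app}

The function $e$ is additive on direct sums and vanishes on free modules. It is non-negative, because the injective hull of $Y$ is free of rank $\dim Y^E$. Clearly $e(Y)\le\dim Y$.

For $m\in\ZZ$ let $\Omega^m$ be the $m$-th Heller shift of the trivial module. Then $\Omega^1=V$ and $\Omega^{-1}\cong V^*$, and $\Omega^m\otimes\Omega^{m'}$ is the direct sum of $\Omega^{m+m'}$ and a free module.

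The $i$-th term of the minimal projective resolution of $k$ is free of rank $\dim H^i(E,k)=i+1$. It follows that $\dim\Omega^m=2|m|+1$. It also follows that $(\Omega^m)^E$ has dimension $m$ for $m>0$, and $|m|+1$ for $m\le0$. In all cases
\begin{equation}\label{eq:eOmega}
 e(\Omega^m)\ge\tfrac14|m|\ .
\end{equation}

The module $V$ is three-dimensional and has trivial determinant. Hence $\Lambda^2(V^*)\cong V$, and
\[
 \Lambda(V^*)\cong k\oplus\Omega^{-1}\oplus\Omega^1\oplus k\ .
\]
From $(x^{-1}+2+x)^n=\sum_m\binom{2n}{n+m}x^m$ we obtain
\begin{equation}\label{eq:walk}
 \Lambda(V^*)^{\otimes n}\cong(\text{free})\oplus\bigoplus_{m=-n}^n(\Omega^m)^{\oplus\binom{2n}{n+m}}\ .
\end{equation}
We also use the identity
\begin{equation}\label{eq:binom}
 \sum_{m=-n}^n|m|\binom{2n}{n+m}=n\binom{2n}n\ .
\end{equation}
It follows by telescoping from $m\binom{2n}{n+m}=n\binom{2n-1}{n+m-1}-n\binom{2n-1}{n+m}$.

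Since $k$ is a direct summand of $M$ and $e\ge0$, we have
\[
 e\big(M\otimes\Lambda(V^*)^{\otimes n}\big)\ge e\big(\Lambda(V^*)^{\otimes n}\big)\ .
\]
The lower bound now follows from \eqref{eq:eOmega}--\eqref{eq:binom}.

For the upper bound, tensor \eqref{eq:walk} with $M$. The free part stays free and contributes nothing, while $e(M\otimes\Omega^m)\le(2|m|+1)\dim M$. Summing over $m$ and using \eqref{eq:binom} gives the claim. \qed

\begin{thebibliography}{DGGPR}

\bibitem[BCGP]{BCGP} C.~Blanchet, F.~Costantino, N.~Geer, B.~Patureau-Mirand, \emph{Non semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv. Math. \textbf{301} (2016), arXiv:1404.7289.

\bibitem[BGR1]{BGR1} J.~Berger, A.\,M.~Gainutdinov, I.~Runkel, \emph{Modified traces for quasi-Hopf algebras}, J. Algebra \textbf{548} (2020).

\bibitem[BGR2]{BGR2} J.~Berger, A.\,M.~Gainutdinov, I.~Runkel, \emph{Monadic cointegrals and applications to quasi-Hopf algebras}, arXiv:2003.13307.

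\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995).

\bibitem[BS]{BS} D.~Benson, P.~Symonds, \emph{The non-projective part of the tensor powers of a module}, J. London Math. Soc. \textbf{101} (2020).

\bibitem[CDGG]{CDGG} T.~Creutzig, T.~Dimofte, N.~Garner, N.~Geer, \emph{A QFT for non-semisimple TQFT}, arXiv:2112.01559.

\bibitem[CHU]{CHU} A.~Chirvasitu, T.~Hudson, A.~Upadhyay, \emph{Recursive sequences attached to modular representations of finite groups}, J. Algebra \textbf{602} (2022).

\bibitem[CW]{CW} M.~Cohen, S.~Westreich, \emph{Characters and a Verlinde-type formula for symmetric Hopf algebras}, J. Algebra \textbf{320} (2008).

\bibitem[DGGPR]{DGGPR} M.~De Renzi, A.\,M.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories}, Selecta Math. \textbf{28} (2022).

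\bibitem[EGNO1]{EGNO1} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, AMS, 2015.

\bibitem[EGNO2]{EGNO2} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories of prime Frobenius--Perron dimension}, arXiv:2612.45644.

\bibitem[FF]{FF} J.~Fjelstad, J.~Fuchs, \emph{Mapping class group representations from Drinfeld doubles of finite groups}, J. Knot Theory Ramifications \textbf{29} (2020).

\bibitem[FSS]{FSS} J.~Fuchs, C.~Schweigert, C.~Stigner, \emph{The Cardy--Cartan modular invariant}, in: Strings, gauge fields, and the geometry behind, World Scientific, 2013.

\bibitem[GR]{GR} A.\,M.~Gainutdinov, I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020), arXiv:1703.00150.

\bibitem[Ke]{Ke} T.~Kerler, \emph{Mapping class group actions on quantum doubles}, Comm. Math. Phys. \textbf{168} (1995).

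\bibitem[KL]{KL} T.~Kerler, V.~Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. \textbf{1765}, Springer, 2001.

\bibitem[KR]{KR} L.~Kauffman, D.~Radford, \emph{A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra}, J. Algebra \textbf{159} (1993).

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity}, Comm. Math. Phys. \textbf{172} (1995).

\bibitem[Os]{Os} V.~Ostrik, \emph{Decomposition of the adjoint representation of the small quantum $sl_2$}, Comm. Math. Phys. \textbf{186} (1997), arXiv:q-alg/9512026.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{On unimodular finite tensor categories}, Int. Math. Res. Not. (2017).

\bibitem[Ve]{Ve} E.~Verlinde, \emph{Fusion rules and modular transformations in 2D conformal field theory}, Nuclear Phys. B \textbf{300} (1988).

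\end{thebibliography}

\end{document}
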